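\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[The clique number of the generating graph]{The clique number of the generating graph of the alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

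\begin{abstract}
For a finite group $G$, let $\omega(G)$ be the largest size of a subset in which any two distinct elements generate $G$. Blackburn computed $\omega(S_n)$ for large odd $n$, and $\omega(A_n)$ for large $n\equiv 2 \bmod 4$. We find the exact value of $\omega(S_n)$ for every large $n$, and of $\omega(A_n)$ for every large $n$ which is not a prime of the form $(q^d-1)/(q-1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a noncyclic finite group generated by two elements. A subset $X$ of $G$ is \emph{pairwise generating} if $\gen{x,y}=G$ for all distinct $x,y\in X$, and $\omega(G)$ denotes the largest size of such a subset. Thus $\omega(G)$ is the clique number of the generating graph of $G$. The study of this invariant began with Liebeck and Shalev \cite{LS}.

\subsection{The clique number}
Blackburn \cite{Bla} proved that, for $n$ large, $\omega(S_n)=2^{n-1}$ if $n$ is odd, and $\omega(A_n)=2^{n-2}$ if $n\equiv 2 \bmod 4$. Our aim is to compute $\omega$ in the other cases. Put $m=\floor{n/3}$, and let $\cP$ be the set of integers $(q^d-1)/(q-1)$ with $q$ a prime power and $d\geq 2$.

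\begin{theorem}\label{thm:sym}
If $n$ is even and sufficiently large, then
\[
\omega(S_n)=\frac12\binom{n}{n/2}+
\begin{cases}
\sum_{i=0}^{m-1}\binom ni & \text{if } n\equiv 0 \bmod 6,\\[4pt]
\sum_{i=0}^{m-2}\binom ni+\floor{\frac12\binom{n+1}{m}} & \text{if } n\equiv 4 \bmod 6,\\[4pt]
\sum_{i=0}^{m-3}\binom ni+\binom nm+\floor{\frac23\binom{n+1}{m-1}} & \text{if } n\equiv 2 \bmod 6.
\end{cases}
\]
\end{theorem}

If $n$ is composite with least prime divisor $p$, set $N=n!/((n/p)!^p\,p!)$. If $n$ is prime, set $N=(n-2)!$.

\begin{theorem}\label{thm:altodd}
If $n$ is odd, sufficiently large, and not a prime in $\cP$, then
\[
\omega(A_n)=N+\sum_{i=1}^{m-2}\binom ni+
\begin{cases}
0 & \text{if } n\equiv 3 \bmod 18,\\[2pt]
\floor{\frac12\binom n{m-1}} & \text{if } n\equiv 9,15 \bmod 18,\\[4pt]
\binom n{m-1}+\floor{\frac12\binom nm} & \text{if } n\equiv 1 \bmod 6,\\[4pt]
\binom nm+\floor{\frac34\binom n{m-1}} & \text{if } n\equiv 5 \bmod 6.
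\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:alteven}
If $n$ is divisible by $4$ and sufficiently large, then
\[
\omega(A_n)=2^{n-2}+\floor{\frac14\binom n{n/2}}.
\]
\end{theorem}

The formula of Theorem \ref{thm:altodd} fails for large primes in $\cP$ (see Section \ref{sec:comments}), and we do not determine $\omega(A_n)$ for these degrees. We have not made explicit how large $n$ must be. The proofs depend on the Classification of Finite Simple Groups through Theorem \ref{thm:primitive}.

These formulas have a common explanation. A \emph{fractional cover} of $G$ assigns nonnegative weights to the proper subgroups so that, for every $g\in G$, the subgroups containing $g$ have total weight at least $1$. Let $\sigma^*(G)$ be the least total weight of a fractional cover, and let $\sigma(G)$ be the least number of proper subgroups with union $G$. A proper subgroup contains at most one element of a pairwise generating set, so
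\begin{equation}\label{eq:duality}
\omega(G)\leq\sigma^*(G)\leq\sigma(G).
\end{equation}

\begin{corollary}\label{cor:fractional}
Let $G\in\{A_n,S_n\}$ with $n$ sufficiently large, and exclude the case in which $G=A_n$ and $n$ is a prime in $\cP$. Then $\omega(G)=\floor{\sigma^*(G)}$. Moreover, $\omega(G)=\sigma(G)$ if $G=S_n$ with $6\mid n$, or if $G=A_n$ with $n\equiv3\bmod 18$.
\end{corollary}

\subsection{Some context}
Blackburn's values match the covering numbers found by Mar\'oti \cite{Mar}. Stringer \cite{Str} showed that $\omega(S_n)=2^{n-1}$ for all odd $n\geq17$. For large even $n$, Fumagalli, Garonzi and Mar\'oti \cite{FGM} proved that $\omega(S_n)\geq\frac12\binom n{n/2}$ and that this bound is asymptotically sharp. They left the exact value open, and identified the obstacle: one must find the largest set of elements with three cycles in which every pair generates a transitive group. Fumagalli, Garonzi and Gheri \cite{FGG} then proved that $\sigma(A_n)/\omega(A_n)\to1$ along composite $n$. Theorems \ref{thm:sym}--\ref{thm:alteven} replace these asymptotic results by equalities.

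The two covering numbers in the last sentence of Corollary \ref{cor:fractional} were computed by Swartz \cite{Swa} and in \cite{FGG}, respectively. What is new there is that they are attained by pairwise generating sets.

\subsection{From conjugacy classes to elements}
Our starting point is the strategy used by Garzoni \cite{Gar} for the invariably generating graph. He tests generation against classes with two or three cycles. These have so few transitive overgroups that the question is decided by partial sums of cycle types. We use the same test classes, but we work with individual elements. Partial sums are then replaced by the invariant sets themselves, and we are led to pack partitions of $\{1,\dots,n\}$ with no part repeated. Test elements with three cycles also appear in \cite{Swa}.

We solve the packing problem with Baranyai's theorem. Colbourn, Fan and Horsley \cite{CFH} used that theorem for a similar problem, in which all types are allowed and a set is not identified with its complement. We then choose one permutation for each partition. The idea of making such a choice by a local argument is due to Blackburn \cite{Bla}, and was developed in \cite{Str,FGM,FGG}.

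\section{Notation and preliminary results}

From now on $n$ exceeds a suitable absolute constant, and implied constants are absolute.

\subsection{Notation}
Let $\Omega=\{1,\dots,n\}$ and $c_k=\binom nk$. For fixed $j$ we have $c_{m+j}/c_m\to2^j$ as $n\to\infty$, and $c_{m+1}=2c_m$ when $n=3m+2$. Since $c_{i-1}<c_i/2$ for $1\leq i\leq m$, and $c_m2^{n-m}\leq3^n$, we have
\begin{equation}\label{eq:binom}
\sum_{i=0}^{m-1}c_i<c_m<1.9^n.
\end{equation}

Fixed points are counted as cycles. The \emph{type} of a partition of $\Omega$ is the list of the sizes of its parts, and the type of a permutation is the type of its partition into orbits. We abbreviate the type $(m+j_1,m+j_2,m+j_3)$ to $[j_1,j_2,j_3]$.

For a partition $P$ of $\Omega$, let $V_P$ be the set of permutations whose orbits are the parts of $P$. If $P$ has $s$ parts, then
\begin{equation}\label{eq:VP}
|V_P|=\prod_{T\in P}(|T|-1)!\geq\frac{n!}{s^nn^s}.
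\end{equation}
Two partitions, each with two or three parts, are \emph{independent} if no part of one is a part, or the complement of a part, of the other. If $P$ has at most three parts, every nonempty proper set invariant under an element of $V_P$ is a part of $P$ or the complement of one. Hence, if $P$ and $Q$ are independent, then $\gen{x,y}$ is transitive for all $x\in V_P$ and $y\in V_Q$.

An \emph{$r$-system} is a partition of $\Omega$ into $r$ blocks of equal size, where $1<r<n$. A $2$-system is called a \emph{bisection}.

Let $T\subseteq\Omega$ have size $\ell$ and let $t\mid \ell$. A cycle on $T$ preserves exactly one partition of $T$ into $t$ equal parts. So the proportion of the cycles on $T$ preserving a given such partition is $\pi(\ell,t)=t!\,(\ell/t)!^t/\ell!$, and
\begin{equation}\label{eq:pi}
t^{-\ell}\leq\pi(\ell,t)\leq n^{O(1)}t^{-\ell}\qquad(t\leq6).
\end{equation}
If a permutation preserves an $r$-system, then the blocks cut each of its orbits into equal parts, and these parts are permuted cyclically.

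\subsection{Overgroups of elements with few cycles}
If $n$ is composite, let $p$ be its least prime divisor and let $\cW$ be the set of stabilizers in $S_n$ of the $p$-systems. If $n$ is prime, let $\cW$ be the set of normalizers $\mathrm{AGL}_1(n)$ of the Sylow $n$-subgroups of $S_n$. In both cases $|\cW|=N$, and every $n$-cycle lies in exactly one member of $\cW$. For even $n$ we have $N=\frac12\binom n{n/2}$.

We call a type with three parts \emph{essential} if no member of $\cW$ contains an element of that type. For prime $n$, the only inessential type is $(1,\frac{n-1}2,\frac{n-1}2)$. For composite $n$ we use the following criterion. Its three cases correspond to three, one and two cycles on the blocks.

\begin{lemma}[{\cite[Lemma 2.2]{Gar}}]\label{lem:three}
Let $n$ be composite. A type with three parts is inessential if and only if one of the following holds.
\begin{itemize}
\item[(a)] All parts are divisible by $n/p$.
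\item[(b)] All parts are divisible by $p$.
\item[(c)] For some $1\leq t<p$, two of the parts are divisible by $t$ and have sum $tn/p$.
\end{itemize}
\end{lemma}

In case (c) the third part is divisible by $n/p$. Therefore
\begin{equation}\label{eq:criterion}
\text{a type is essential if $n/p$ divides no part and $p$ does not divide all parts.}
\end{equation}
If $p\neq3$, every multiple of $n/p$ is at distance at least $n/(3p)\geq\sqrt n/3$ from $n/3$. Hence
\begin{equation}\label{eq:near}
\text{if $|a-m|\leq15$ and $n/p$ divides $a$, then $p=3$ and $a=m$.}
\end{equation}

\begin{lemma}\label{lem:types}
For every $1\leq i\leq m-5$ there is an essential type $\tau_i=(i,a,b)$ with $a,b\geq m+2$, such that $a,b<n/2$ if $i\geq12$, and $|a-b|\leq11$ if $i\leq11$.
\end{lemma}

\begin{proof}
If $n$ is prime, take $b-a\in\{1,2\}$. Assume that $n$ is composite.

If $i\geq m-14$, take $a\in\{m+2,m+3\}$ not divisible by $p$. Then $m+2\leq b\leq m+14$, and the type is essential by \eqref{eq:criterion} and \eqref{eq:near}.

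Now let $i\leq m-15$. It suffices to find an essential type with $0\leq b-a\leq11$, because then $a\geq(n-i-11)/2\geq m+2$ and $b\leq(n-i+11)/2$.

Suppose that $n/p$ does not divide $i$. There are six pairs $(a,b)$ with $a+b=n-i$ and $0\leq b-a\leq11$, and their values of $a$ are consecutive. At most three have $p\mid a$, at most one has $a$ divisible by $n/p$, and at most one has $b$ divisible by $n/p$. So one of them satisfies \eqref{eq:criterion}.

Suppose that $n/p$ divides $i$. Choose $a$ and $b$ coprime with $b-a\in\{1,2,4\}$, according as $n-i$ is odd, divisible by $4$, or twice an odd number. Since $n/p$ divides $a+b$, it divides neither $a$ nor $b$. Thus Lemma \ref{lem:three} could apply only through (c), with $t$ dividing $a$ and $b$ and $tn/p=n-i$. But then $t>2p/3>1$, which contradicts coprimality.
\end{proof}

We need three facts about primitive groups.

\begin{theorem}\label{thm:primitive}
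Let $H\leq S_n$ be primitive and not contain $A_n$.
\begin{enumerate}
\item \cite{PS} We have $|H|<4^n$.
\item \cite{PyS} There are at most $n^{O(\log n)}$ possibilities for $H$ up to conjugacy in $S_n$.
\item \cite{Jon} If $n$ is a prime not in $\cP\cup\{11,23\}$, then $H$ lies in a conjugate of $\mathrm{AGL}_1(n)$.
\end{enumerate}
\end{theorem}

Let $\cH$ consist of the stabilizers of the $r$-systems, other than the members of $\cW$, together with the primitive groups which do not contain $A_n$ and lie in no member of $\cW$. An imprimitive member of $\cH$ has at least three blocks.

\begin{lemma}\label{lem:count}
A permutation with at most three cycles lies in at most $n^{O(\log n)}$ members of $\cH$.
\end{lemma}

\begin{proof}
The number of conjugates of a subgroup $H$ containing such a permutation $x$ is
\[
|C_{S_n}(x)|\,|x^{S_n}\cap H|/|N_{S_n}(H)|\leq|C_{S_n}(x)|\leq6n^3.
\]
Now apply Theorem \ref{thm:primitive}(2), and note that there are fewer than $n$ classes of stabilizers of systems.
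\end{proof}

\begin{lemma}\label{lem:orders}
Let $H\in\cH$.
\begin{enumerate}
\item Let $s\in\{3,4,5\}$. If $H$ is primitive or has at least $s$ blocks, then $|H|\leq n^{O(1)}s^{-n}n!$.
\item If $n$ is composite and $W\in\cW$, then $|H|\leq e^{-\sqrt n/3}|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For primitive $H$ both parts follow from Theorem \ref{thm:primitive}(1), since $|W|\geq(n/p)!^p\geq(\sqrt n/e)^n$. So let $H$ be the stabilizer of an $r$-system. Then $\log|H|=f(r)$, where
\[
f(x)=x\log\Gamma(n/x+1)+\log\Gamma(x+1).
\]
As $\log\Gamma$ is convex, $f$ is convex for $x>0$.

(1) We have $f(r)\leq\max\{f(s),f(n/2)\}$. By Stirling's formula, $e^{f(s)}\leq n^{O(1)}s^{-n}n!$, while $e^{f(n/2)}=n^{n/2+o(n)}$ is smaller.

(2) Put $b=n/p$. Here $p+1\leq r\leq b$, so $f(r)\leq\max\{f(p+1),f(b)\}$, while $\log|W|=f(p)$. For $1\leq x\leq\sqrt n+1$, Stirling's formula gives
\[
f(x)=n\log(n/x)-n+\tfrac x2\log(2\pi n/x)+\log\Gamma(x+1)+O(1).
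\]
Since $p\leq\sqrt n$, it follows that
\[
f(p)-f(p+1)=n\log(1+1/p)+O(\log n)\geq\sqrt n/3.
\]
Next, $p!\leq((p+2)/2)^{p-1}$ by the inequality of arithmetic and geometric means, so $(p+1)^{p-1}/p!\geq(3/2)^{p-1}$. Using $b!/p!\geq(p+1)^{b-p}$ we get
\[
f(p)-f(b)=(p-1)\log(b!/p!)-(b-p)\log p!\geq(b-p)(p-1)\log(3/2).
\]
Finally $(b-p)(p-1)\geq b-2\geq\sqrt n-2$, and $\log(3/2)>1/3$.
\end{proof}

\subsection{Combinatorial tools}
The first tool is the general form of Baranyai's theorem.

\begin{theorem}[\cite{Bar}; see also \cite{BS}]\label{thm:baranyai}
Let $a_{kj}$, for $1\leq k\leq n$ and $1\leq j\leq t$, be nonnegative integers with $\sum_ja_{kj}=c_k$ for every $k$. Then the nonempty subsets of $\Omega$ can be split into families $E_1,\dots,E_t$ such that each $E_j$ has exactly $a_{kj}$ members of size $k$, and any two points have degrees in $E_j$ differing by at most $1$.
\end{theorem}

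\begin{corollary}\label{cor:baranyai}
Consider a list of partitions of the integer $n$, repetitions allowed, in which each $k$ occurs as a part at most $c_k$ times in total. Then there are partitions of $\Omega$ of these types such that no set occurs twice as a part.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:baranyai} with one index $j$ for each entry of the list and one more index for the unused sets. A family corresponding to an entry has average degree $1$. So all its degrees are $1$, and it is a partition.
\end{proof}

\begin{theorem}[\cite{Hax}]\label{thm:haxell}
Let the vertex set of a graph of maximum degree $\Delta$ be partitioned into nonempty classes of size at least $2\Delta$. Then there is an independent set with one vertex in each class.
\end{theorem}

\begin{theorem}[\cite{CP}]\label{thm:rainbow}
There is $\mu>0$ such that the following holds for all large $M$. If a graph has $M$ vertices and minimum degree at least $M/2$, and its edges are coloured with each colour used at most $\mu M$ times, then it has a Hamilton cycle whose edges have distinct colours.
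\end{theorem}

\section{Proofs}

We first show how to pass from sets of permutations to pairwise generating elements. We then construct the sets, and matching fractional covers.

\subsection{Choosing the elements}
For a family $\cV$ of disjoint nonempty subsets of $S_n$, and for $H\leq S_n$, put
\[
\lambda(H,\cV)=\sum_{V\in\cV}\frac{|H\cap V|}{|V|}.
\]
We call $\cV$ \emph{thin} if $\lambda(H,\cV)\leq\exp(-n^{1/3})$ for every $H\in\cH$. By disjointness,
\begin{equation}\label{eq:crude}
\lambda(H,\cV)\leq|H|\big/\min_{V\in\cV}|V|.
\end{equation}

\begin{lemma}\label{lem:choice}
Let $G\in\{A_n,S_n\}$, and let $\cV$ be a family of disjoint nonempty subsets of $G$ which is a union of at most three thin families. Assume that all elements involved have at most three cycles. Assume also that, whenever $x$ and $y$ lie in different members of $\cV$, the group $\gen{x,y}$ is transitive, lies in no member of $\cW$, and does not lie in $A_n$ if $G=S_n$. Then $\omega(G)\geq|\cV|$.
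\end{lemma}

\begin{proof}
If $x$ and $y$ lie in different members of $\cV$ and do not generate $G$, then they lie in a common member of $\cH$. By Lemma \ref{lem:count}, for each such $x$,
\[
\sum_{V\in\cV,\ x\notin V}\frac{|\{y\in V:\gen{x,y}\neq G\}|}{|V|}\leq n^{O(\log n)}\cdot3\exp(-n^{1/3})\leq\frac12.
\]
Let $L$ be a common multiple of the numbers $|V|$, and replace each element of each $V\in\cV$ by $L/|V|$ copies. Join copies of $x$ and $y$ if $x$ and $y$ lie in different members of $\cV$ and $\gen{x,y}\neq G$. This graph has $|\cV|$ classes of size $L$, and maximum degree at most $L/2$. Theorem \ref{thm:haxell} gives a pairwise generating set with one element in each member of $\cV$.
\end{proof}

For $W\in\cW$, let $Z_W$ be the set of $n$-cycles in $W$.

\begin{lemma}\label{lem:thin}
The following families are thin.
\begin{enumerate}
\item $\{Z_W:W\in\cW\}$, provided $n$ is not a prime in $\cP$.
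\item $\{V_P:P\in\cF\}$, where $\cF$ is any set of partitions with two parts.
\item $\{V_P:P\in\cF\}$, where $\cF$ is a set of pairwise independent partitions of essential types.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\in\cH$, and let $\lambda$ denote $\lambda(H,\cV)$ for the family in question.

(1) If $n$ is prime, then $\cH$ is empty by Theorem \ref{thm:primitive}(3). If $n$ is composite, then $|Z_W|=(n-1)!/N=|W|/n$. So $\lambda\leq ne^{-\sqrt n/3}$ by \eqref{eq:crude} and Lemma \ref{lem:orders}(2).

(2) By \eqref{eq:VP}, \eqref{eq:crude} and Lemma \ref{lem:orders}(1) with $s=3$, we have $\lambda\leq n^{O(1)}(2/3)^n$.

(3) If $H$ is primitive or has at least four blocks, the same argument gives $\lambda\leq n^{O(1)}(3/4)^n$. Assume that $H$ has three blocks, so that $6\mid n$. Let $P\in\cF$ and $h\in H\cap V_P$. The type $(m,m,m)$ is inessential, so $h$ does not fix all the blocks.

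If $h$ induces a $3$-cycle on the blocks, then the blocks cut each part of $P$ into three equal pieces. By \eqref{eq:pi}, $|H\cap V_P|/|V_P|\leq n^{O(1)}3^{-n}$. There are at most $2^n$ such $P$, by independence.

If $h$ induces a transposition, then the parts of $P$ inside the two exchanged blocks are cut into halves, and $|H\cap V_P|/|V_P|\leq n^{O(1)}2^{-2n/3}$. The fixed block is a part of $P$ or the complement of one, so there are at most three such $P$.

In both cases the total contribution to $\lambda$ is exponentially small.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sym} and \ref{thm:altodd}}
In this subsection $G=S_n$ if $n$ is even, and $G=A_n$ if $n$ is odd. Define $\nu$ so that $N+\nu$ is the value claimed in Theorem \ref{thm:sym} or Theorem \ref{thm:altodd}.

\begin{proposition}\label{prop:upper}
We have $\floor{\sigma^*(G)}\leq N+\nu$.
\end{proposition}

\begin{proof}
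We assign weights to subgroups of $S_n$ and intersect them with $G$. Give weight $1$ to each member of $\cW$, and also to $A_n$ if $n$ is even. For $1\leq k\leq m+1$, give weight $w_k$ to the stabilizer of each $k$-set, where $w_k=1$ for $k\leq m-3$ and the other values are in Table \ref{tab:weights}. The integer part of the total weight is $N+\nu$. To see this, use $c_{k-1}+c_k=\binom{n+1}k$, and $c_{m+1}=2c_m$ when $n=3m+2$.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
$n$ & $w_{m-2}$ & $w_{m-1}$ & $w_m$ & $w_{m+1}$\\ \hline
$0\bmod6$ & $1$ & $1$ & $0$ & $0$\\
$4\bmod6$ & $1$ & $1/2$ & $1/2$ & $0$\\
$2\bmod6$ & $2/3$ & $2/3$ & $1/3$ & $1/3$\\
$3\bmod18$ & $1$ & $0$ & $0$ & $0$\\
$9,15\bmod18$ & $1$ & $1/2$ & $0$ & $0$\\
$1\bmod6$ & $1$ & $1$ & $1/2$ & $0$\\
$5\bmod6$ & $1$ & $3/4$ & $1/2$ & $1/4$
\end{tabular}
\medskip
\caption{The weights.}\label{tab:weights}
\end{table}

We check that this is a fractional cover. Let $g\in G$. If $n$ is even we may assume $g\notin A_n$, so in all cases $g$ has an odd number of cycles. If $g$ is an $n$-cycle or has an inessential type, it lies in a member of $\cW$. If $g$ has at least five cycles, one has length at most $n/5\leq m-3$. It remains to show that $w_a+w_b+w_c\geq1$ for every essential type $(a,b,c)$, where $w_k=0$ for $k>m+1$. We list all types whose least part has weight less than $1$.
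\begin{itemize}
\item $n\equiv0\bmod6$. The only type is $[0,0,0]$, which is inessential.
\item $n\equiv4\bmod6$. Here $m$ is odd, so $[-1,1,1]$ has even parts and is inessential. The types $[-1,-1,3]$, $[-1,0,2]$, $[0,0,1]$ have weight $1$.
\item $n\equiv2\bmod6$. Here $m$ is even, so $[-2,2,2]$ and $[0,0,2]$ are inessential. The types $[-2,-2,6]$, $[-2,-1,5]$, $[-2,0,4]$, $[-2,1,3]$, $[-1,-1,4]$, $[-1,0,3]$, $[-1,1,2]$, $[0,1,1]$ have weight at least $1$.
\item $n\equiv3\bmod6$. Here $p=3$ and $m$ is odd. The types $[0,0,0]$ and $[-1,0,1]$ are inessential, by Lemma \ref{lem:three}(a) and by Lemma \ref{lem:three}(c) with $t=2$. The type $[-1,-1,2]$ is inessential by Lemma \ref{lem:three}(b) if $n\equiv3\bmod18$, and has weight $1$ otherwise.
\item $n\equiv1\bmod6$. The only type is $[0,0,1]$, of weight $1$.
\item $n\equiv5\bmod6$. The types $[-1,-1,4]$, $[-1,0,3]$, $[-1,1,2]$, $[0,0,2]$, $[0,1,1]$ have weight at least $1$.\qedhere
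\end{itemize}
\end{proof}

\begin{proposition}\label{prop:packing}
There is a set $\cF$ of $\nu$ pairwise independent partitions of $\Omega$ with the following property. If $n$ is odd, all have essential types. If $n$ is even, all but one have essential types, and the remaining one has two parts, of odd sizes different from $n/2$.
\end{proposition}

\begin{proof}
We form a list of types. For $12\leq i\leq m-5$, take $c_i$ copies of the type $\tau_i$ of Lemma \ref{lem:types}. Then add the types in Table \ref{tab:types}, where
\[
z=\ceil{(c_{m-2}+c_{m-1})/3},\qquad y=\ceil{c_{m-1}/4}.
\]
A type shown without a multiplicity is taken $c_i$ times, where $i$ is its least part. All multiplicities are positive.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|l}
$n$ & types\\ \hline
$0\bmod6$ & $[-4,1,3]$, $[-3,1,2]$, $[-2,1,1]$, $[-1,0,1]$\\[3pt]
$4\bmod6$ & $[-4,2,3]$, $[-3,2,2]$, $[-2,1,2]$, $[-1,0,2]$,\\
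 & $\floor{(c_m-c_{m-1})/2}\times[0,0,1]$\\[3pt]
$2\bmod6$ & $[-4,3,3]$, $[-3,2,3]$, $[-2,1,3]$, $z\times[-1,0,3]$,\\
 & $(c_{m-1}-z)\times[-1,1,2]$, $(c_m-z)\times[0,1,1]$\\[3pt]
$3\bmod18$ & $[-4,1,3]$, $[-3,1,2]$, $[-2,0,2]$\\[3pt]
$9,15\bmod18$ & $[-4,1,3]$, $[-3,1,2]$, $[-2,0,2]$, $\floor{c_{m-1}/2}\times[-1,-1,2]$\\[3pt]
$1\bmod6$ & $[-4,2,3]$, $[-3,1,3]$, $[-2,1,2]$, $[-1,1,1]$, $\floor{c_m/2}\times[0,0,1]$\\[3pt]
$5\bmod6$ & $[-4,2,4]$, $[-3,2,3]$, $[-2,2,2]$, $[-1,1,2]$,\\
 & $y\times[0,0,2]$, $(c_m-2y)\times[0,1,1]$
\end{tabular}
\medskip
\caption{The types with least part at least $m-4$.}\label{tab:types}
\end{table}

These types are essential. This is clear for prime $n$. For even $n$, each has an odd part. For odd composite $n$, each has two parts differing by $1$, $2$ or $4$, except $[-1,-1,2]$, which is used only when $p=3$ and $3\nmid m-1$. So $p$ never divides all the parts, and \eqref{eq:criterion} and \eqref{eq:near} apply, except to $[-2,0,2]$ with $p=3$. In that case Lemma \ref{lem:three}(c) would require $m\pm2$ to be even, whereas $m$ is odd.

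Let $u_k$ be the number of occurrences of $k$ as a part in the list. We claim that $u_k\leq c_k$ for all $k$. For $k\leq m$ this is read off from the construction. For $k=m+1$ and $n=3m+2$ we have
\begin{align*}
u_{m+1}&=2c_m+c_{m-2}+c_{m-1}-3z&&\text{if $n$ is even},\\
u_{m+1}&=2c_m+c_{m-1}-4y&&\text{if $n$ is odd},
\end{align*}
and both are at most $2c_m=c_{m+1}$. For $n\equiv0,4,3,1\bmod6$, the ratio $u_{m+1}/c_m$ tends to $19/16$, $1/2$, $3/16$, $15/8$, respectively, while $c_{m+1}/c_m\to2$.

Now let $m+2\leq k<n/2$. At most $c_i$ entries have least part $i$, and an entry with least part $m$ contains $k$ at most once. By \eqref{eq:binom},
\[
u_k\leq c_m+2\sum_{i<m}c_i<3c_m<c_{m+2}\leq c_k.
\]
No part is $n/2$ or more, so the claim holds.

By Corollary \ref{cor:baranyai}, the list is realized by partitions of $\Omega$ with no repeated part. All parts have size less than $n/2$, so these partitions are pairwise independent.

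Next we treat, one at a time, the sets $A$ with $1\leq|A|\leq11$. Let $\tau_{|A|}=(|A|,a,b)$. Since $|a-b|\leq11$, there are at least $2^n/n$ ways to split $\Omega\setminus A$ into a set $B$ of size $a$ and a set $C$ of size $b$. By \eqref{eq:binom}, only $O(1.9^n)$ sets are parts, or complements of parts, of earlier partitions. The set $A$ is not among them, and each of them rules out at most two splittings. Hence we can add a partition $\{A,B,C\}$ independent of all earlier ones. If $n$ is even, the same count lets us add a partition with two parts, one of odd size $n/2-1$ or $n/2-2$.

Summing the multiplicities in each row of Table \ref{tab:types}, we find that $\nu$ partitions have been chosen.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sym} and \ref{thm:altodd}]
By \eqref{eq:duality} and Proposition \ref{prop:upper}, $\omega(G)\leq N+\nu$. For the converse, take $\cF$ as in Proposition \ref{prop:packing} and put
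\[
\cV=\{Z_W:W\in\cW\}\cup\{V_P:P\in\cF\}.
\]
These are $N+\nu$ disjoint subsets of $G$, and $\cV$ is a union of at most three thin families by Lemma \ref{lem:thin}. Elements of different members generate a transitive group, by independence. Each $W\in\cW$ meets only the member $Z_W$. Indeed, the types with three parts are essential, and an element with two odd cycles of unequal lengths preserves no bisection. Finally, if $n$ is even, only one member of $\cV$ contains even permutations. Lemma \ref{lem:choice} gives $\omega(G)\geq N+\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alteven} and Corollary \ref{cor:fractional}}
Let $4\mid n$. Then $\cW$ consists of the stabilizers of the $N$ bisections. To two distinct bisections $\{X,X^c\}$ and $\{Y,Y^c\}$ we associate their \emph{difference}, the partition $\{D,D^c\}$ with $D=X\triangle Y$. The set $X$ contains exactly half of $D$ and half of $D^c$. We call the pair \emph{admissible} if $2n/5<|D|<3n/5$ and $|D|\neq n/2$.

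\begin{lemma}\label{lem:matching}
There is a set $E$ of $\floor{N/2}$ disjoint admissible pairs of bisections, with distinct differences.
\end{lemma}

\begin{proof}
Consider the graph of admissible pairs, with each edge coloured by its difference. Fix $X$ and choose $Y$ at random. Then $|D|=n-2|X\cap Y|$, and $|X\cap Y|$ is hypergeometric with mean $n/4$ and variance $O(n)$. It equals $n/4$ with probability $\binom{n/2}{n/4}^2/\binom n{n/2}=O(n^{-1/2})$. So every vertex has degree $(1-o(1))N$.

An edge of colour $\{D,D^c\}$ is determined by one of its ends, and this end halves both $D$ and $D^c$. With $k=|D|$, the colour is therefore used at most
\[
\binom k{k/2}\binom{n-k}{(n-k)/2}=O(2^n/n)=o(N)
\]
times. Take alternate edges of the Hamilton cycle given by Theorem \ref{thm:rainbow}.
\end{proof}

Let $e\in E$ consist of $\{X,X^c\}$ and $\{Y,Y^c\}$, with difference $P=\{D,D^c\}$. Let $V_e$ be the set of elements of $V_P$ which interchange $X$ and $X^c$. By \eqref{eq:VP} and \eqref{eq:pi},
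\begin{equation}\label{eq:Ve}
|V_e|\geq2^{-n}|V_P|\geq n!/(4^nn^2).
\end{equation}
An element of $V_e$ has no invariant set of size $n/2$. So it preserves a bisection only by alternating between the two halves along each of its two cycles. There are exactly two such bisections, namely those in $e$.

\begin{lemma}\label{lem:thinE}
The family $\{V_e:e\in E\}$ is thin.
\end{lemma}

\begin{proof}
Let $H\in\cH$. If $H$ is primitive or has at least five blocks, then \eqref{eq:crude}, \eqref{eq:Ve} and Lemma \ref{lem:orders}(1) give the bound $n^{O(1)}(4/5)^n$.

Assume that $H$ has $r\in\{3,4\}$ blocks, and let $h\in H\cap V_e$. By admissibility $D$ is not a union of blocks, so $h$ induces an $r$-cycle on the blocks.

If $r=3$, the blocks and the set $X$ together cut each of $D$ and $D^c$ into six equal pieces, the orbits of $h^6$. Every element of $H\cap V_e$ preserves these two partitions. By \eqref{eq:pi} and \eqref{eq:Ve}, $|H\cap V_e|/|V_e|\leq n^{O(1)}3^{-n}$. The sum over $e\in E$ is at most $n^{O(1)}(2/3)^n$.

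If $r=4$, the blocks cut each of $D$ and $D^c$ into four equal pieces, so $|H\cap V_e|/|V_e|\leq n^{O(1)}2^{-n}$. Moreover, $h$ preserves a bisection whose halves are unions of blocks, and this bisection belongs to $e$. There are three such bisections, so at most three pairs $e$ contribute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alteven}]
There are $2^{n-2}$ partitions of $\Omega$ into two parts of odd size, and these parts have unequal sizes. Give weight $1$ to the stabilizer of each such partition, and weight $1/2$ to each member of $\cW$. An element of $A_n$ with a cycle of odd length lies in a subgroup of weight $1$. Any other element of $A_n$ has at least two cycles, all of even length, so it preserves at least two bisections. Hence
\begin{equation}\label{eq:upper4}
\omega(A_n)\leq\sigma^*(A_n)\leq2^{n-2}+N/2.
\end{equation}

Conversely, let $\cV$ consist of the sets $V_P$, for the $2^{n-2}$ partitions above, and the sets $V_e$ for $e\in E$. These are subsets of $A_n$. Their orbit partitions are distinct and have two parts, so they are pairwise independent. The elements of the sets $V_P$ preserve no bisection, and the pairs in $E$ are disjoint. So each member of $\cW$ meets at most one member of $\cV$. By Lemmas \ref{lem:thin}(2), \ref{lem:thinE} and \ref{lem:choice}, we get $\omega(A_n)\geq2^{n-2}+\floor{N/2}$.
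\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fractional}]
In the cases treated by Blackburn, $\omega(G)=\sigma(G)$ by \cite{Bla,Mar}, and \eqref{eq:duality} applies. In the other cases, combine \eqref{eq:duality} and the three theorems with Proposition \ref{prop:upper} and \eqref{eq:upper4}. If $6\mid n$ or $n\equiv3\bmod18$, all the weights in Table \ref{tab:weights} are $0$ or $1$. They therefore define an ordinary cover by at most $\omega(G)$ subgroups.
\end{proof}

\section{Some comments on the excluded primes}\label{sec:comments}

The hypothesis on $\cP$ entered only in Lemma \ref{lem:thin}(1). The next result shows that it cannot be dropped.

\begin{proposition}
If $n\geq7$ is a prime in $\cP$, then $\omega(A_n)\leq(n-2)!/(n+1)+2^{n-1}$.
\end{proposition}

\begin{proof}
Write $n=(q^d-1)/(q-1)$, and let $K=\mathrm{P\Gamma L}_d(q)\leq S_n$. This group is transitive and insoluble, and does not contain $A_n$. As $K$ does not embed in $\mathrm{AGL}_1(n)$, it has $s\geq n+1$ Sylow $n$-subgroups. Each of the $(n-2)!$ Sylow $n$-subgroups of $S_n$ lies in the same number $k\geq1$ of conjugates of $K$. So $K$ has $k(n-2)!/s$ conjugates. Give each of them weight $1/k$, and give weight $1$ to the stabilizer of each nonempty set of size less than $n/2$. Intersecting with $A_n$ gives a fractional cover, and \eqref{eq:duality} applies.
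\end{proof}

For these primes, the $n$-cycles pose a packing problem of a different kind. One must choose as many Sylow $n$-subgroups as possible, with no two preserving a common projective geometry on $\Omega$. Our methods do not address this.

\begin{question}
What is the order of magnitude of $\omega(A_n)$ when $n$ is a prime in $\cP$?
\end{question}

\end{document}
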